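\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
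\newcommand{\mm}{\mathfrak m}
\newcommand{\unit}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\title{Full dualizability in chromatic Morita categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which commutative algebras are fully dualizable in the higher Morita categories $\Alg_n(\cS)$, where $\cS$ consists of the $K(h)$-local modules over a Lubin--Tate theory $E$ at an odd prime and $n\geq h+4$. They are exactly the cochain algebras $E^X$ of the $\pi$-finite $p$-spaces $X$ with no homotopy above degree $h$. This is a converse to the ambidexterity and affineness theorems of Hopkins and Lurie, and it recovers the $\infty$-category of such spaces from a condition on adjoints. We also draw consequences over an arbitrary $T(h)$-local ring and for topological field theories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

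Over an algebraically closed field, a commutative algebra is $2$-dualizable in the Morita $2$-category precisely when it is finite-dimensional and separable. In other words, it must be the algebra of functions on a finite set. A condition that mentions only adjoints thus recovers the finite sets and the maps between them.

In this paper we prove a homotopical version of that fact. The field becomes a Lubin--Tate spectrum, the Morita $2$-category becomes a higher Morita category, and the finite sets become spaces with finitely many, finite homotopy groups.

\subsection{Beyond $n$-dualizability}

The $\mathbb E_n$ algebras in a symmetric monoidal $\infty$-category $\cS$ are the objects of a higher Morita category $\Alg_n(\cS)$ \cite{LurieTFT,Haugseng}. Gwilliam and Scheimbauer \cite{GS} showed that all of them are $n$-dualizable, and they raised the problem of finding the $(n+1)$-dualizable ones.\footnote{They also showed that only the unit qualifies if the top bimodules carry pointings. Our bimodules are unpointed throughout.}

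Lurie had proposed a criterion \cite[Remark 4.1.27]{LurieTFT}, restated as a conjecture in \cite{BJSS}. It has now been proved by Bustillo Vazquez \cite{BV} and by Scheimbauer, Steffens and Stewart \cite{SSS}. The criterion trades the adjoints for $n+1$ finiteness conditions, one for each sphere of dimension $-1,\dots,n-1$. It does not say which algebras meet these conditions.

To ask for a classification, one wants a category $\cS$ with interesting solutions for every $n$, and chromatic homotopy theory provides one. Fix a prime $p$ and a height $h\geq1$. Let $E$ be the Lubin--Tate theory of a formal group of height $h$ over an algebraically closed field $k$ of characteristic $p$, and let $\cS$ be the $\infty$-category of $K(h)$-local $E$-modules. Write $\cP_h$ for the $\infty$-category of spaces with finitely many components, whose homotopy groups $\pi_i$ are finite $p$-groups for $1\leq i\leq h$ and vanish for $i>h$. The work of Hopkins and Lurie \cite{HL} implies that the cochain algebra $E^X$ of any $X\in\cP_h$ satisfies the criterion for all $n$. These algebras are not separable unless $X$ is a set.

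\subsection{Our main result}

We show that there are no other commutative solutions. The following is Theorem \ref{thm:main}.

\begin{theorem*}
Let $p$ be odd and $k$ uncountable. For a commutative algebra $A$ in $\cS$ the following are equivalent:
\begin{enumerate}
\item $A$ is $(n+1)$-dualizable in $\Alg_n(\cS)$ for every $n$;
\item $A$ is $(n+1)$-dualizable in $\Alg_n(\cS)$ for some $n\geq h+4$;
\item $A\simeq E^X$ for some $X\in\cP_h$.
\end{enumerate}
Moreover, $X\mapsto E^X$ is an equivalence from $\cP_h^{\mathrm{op}}$ to the $\infty$-category of these algebras.
\end{theorem*}

At height one, for instance, every indecomposable solution is $E^{BG}$ for a finite $p$-group $G$, unique up to isomorphism. Nothing in the hypothesis refers to a group.

The theorem has a consequence over any base, which is Corollary \ref{cor:base}.

\begin{cor*}
Let $p$ be odd and let $A$ be a commutative algebra over a $T(h)$-local commutative ring spectrum. If $A$ is $(n+1)$-dualizable in the $T(h)$-local Morita category for one $n\geq h+4$, then it is so for all $n$, and its geometric fibers are cochain algebras of spaces in $\cP_h$.
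\end{cor*}

The heart of the proof is to show that an augmented solution $A$ has a \emph{finite} tower of bar constructions $\Sigma A,\Sigma^2A,\dots$, which play the role of iterated loop spaces. There are two steps. Finiteness forces each $\Sigma^jA$ to have even homotopy, so every map $\Sigma^jA\to\Omega\Sigma^{j+1}A$ is zero on the homotopy of the augmentation ideals. On the other hand, Rezk's Koszul resolution for power operations has length $h$, and this bounds the length of a nontrivial composite of such maps. Once the tower is known to end, we rebuild $A$ by descent.

\subsection{Relationship with topological field theory}

If one accepts the Cobordism Hypothesis, an $(n+1)$-dualizable algebra determines a fully extended framed field theory of dimension $n+1$. We make no use of the Cobordism Hypothesis, but it gives our result a direct reading. For $n\geq h+4$, every such theory that comes from a commutative algebra in $\cS$ is determined by a space $X\in\cP_h$. Its state space on a closed $n$-manifold $M$ is
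\[
\int_M E^X\simeq E^{\Map(M,X)} .
\]
These are the state spaces of the finite homotopy theories of Quinn \cite{Quinn}, which include Dijkgraaf--Witten theory, taken with coefficients in $E$. The chromatic height bounds the degree of the gauge fields.

\subsection{A comment on the hypotheses}

We classify commutative algebras only. The classification of all $(n+1)$-dualizable $\mathbb E_n$ algebras in $\cS$ remains open, as does the case $p=2$. We use that $p$ is odd in Lemma \ref{lem:even}, where Morava $K$-theory must be homotopy commutative. We use that $k$ is uncountable to find augmentations without extending $k$; Corollary \ref{cor:base} applies to any $k$. We do not claim that the bound $h+4$ is sharp.

\subsection{Connections with other results}

The implication $(3)\Rightarrow(1)$ follows quickly from \cite{HL}, and the underlying affineness is developed further in \cite{BCSY}. The full faithfulness of $X\mapsto E^X$ is, we believe, known to experts in view of \cite{HL,BSY}. What is new is the description of the image. In the inductive definition of ambidexterity in \cite{HL}, one starts with a space and assumes that it is truncated. Here both the space and its truncatedness are conclusions.

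The theorem can be viewed as a higher Galois theory for $E$. Its part concerning finite sets corresponds to the fact that $E$ has no nontrivial $K(h)$-local finite covers; see Mathew \cite{Mathew}. It is also analogous to Mandell's description of $p$-adic spaces by their cochains over $\overline{\mathbb F}_p$ \cite{Mandell}. On the Morita side, Scheimbauer and Van Dyke \cite{SVD} showed that an \emph{invertible} commutative algebra is always the unit, so for commutative algebras dualizability is the question with content.

Our tools come from several sources. Augmentations are supplied by the Chromatic Nullstellensatz of Burklund, Schlank and Yuan \cite{BSY}. The pattern of differentials in Lemma \ref{lem:even} is modelled on the computation of Ravenel and Wilson \cite{RW}. Lemma \ref{lem:ghost} is a multiplicative version of the ghost lemma \cite{Christensen}. It uses a spectral sequence of Goerss--Hopkins type \cite{GH}, analyzed with the Koszul resolution as in Behrens--Rezk \cite{BR}.

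\subsection{Future directions}

At height $h$, the algebras above behave like monoidal $h$-categories. By analogy with the stabilization of $\mathbb E_n$-monoidal $h$-categories, one may ask whether every $(n+1)$-dualizable $\mathbb E_n$ algebra in $\cS$ is commutative once $n$ is large compared to $h$. Together with our theorem, a positive answer would complete the classification for large $n$. It would also show that the higher Brauer groups of $\cS$, in the sense of \cite{Haugseng}, eventually vanish.

\subsection{Guide to the paper}

Section \ref{sec:dual} recalls the dualizability criterion, and Section \ref{sec:LT} states the results on Lubin--Tate theory that we cite. Section \ref{sec:cochains} treats cochain algebras, with examples that display the mechanism of the general proof. In Section \ref{sec:general} we prove the main theorem, assuming that towers of bar constructions end. That statement is proved in Section \ref{sec:towers}.

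\section{Recollection: dualizability of commutative algebras}\label{sec:dual}

In this section $\cS$ is any presentable symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. We write $\Alg_n(\cS)$ for the unpointed Morita $(\infty,n+1)$-category of \cite{SSS}.

For a commutative algebra $A$ and a space $V$, let $A^{\otimes V}$ be the colimit in $\CAlg(\cS)$ of the constant $V$-shaped diagram at $A$. When $V$ is a framed manifold, this is the factorization homology $\int_VA$ \cite[\S5.5]{HA}. We set $S^{-1}=\emptyset$.

\begin{defn}
A commutative algebra $A$ is \emph{$n$-finite} if, for $0\leq i\leq n$, the collapse map $A^{\otimes S^{i-1}}\to A$ makes $A$ a dualizable $A^{\otimes S^{i-1}}$-module.
\end{defn}

Thus $0$-finite means dualizable in $\cS$, and $1$-finite means smooth and proper. For commutative algebras, Lurie's criterion reads as follows.

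\begin{theorem}[{\cite[Theorem A]{SSS}, \cite[Theorem A]{BV}}]\label{thm:criterion}
A commutative algebra is $(n+1)$-dualizable in $\Alg_n(\cS)$ if and only if it is $n$-finite.
\end{theorem}

This is all that we need to know about $\Alg_n(\cS)$.

An \emph{augmentation} of $A$ is an algebra map $\ep\colon A\to\unit$. Augmented commutative algebras form a pointed $\infty$-category, with suspension and loop functors $\Sigma\dashv\Omega$. The suspension is the bar construction
\[
\Sigma A=\Sigma_\ep A=\unit\otimes_A\unit .
\]
Like any suspension it is a cogroup object, that is, a commutative Hopf algebra.

\begin{lemma}\label{lem:formal}
Let $A$ be $n$-finite.
\begin{enumerate}
\item Every direct factor of $A$ is $n$-finite. So is the image of $A$ under a symmetric monoidal functor that preserves colimits.
\item If $n\geq1$, then $\Sigma_\ep A$ is $(n-1)$-finite for every augmentation $\ep$.
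\item If $n\geq1$, then every $A$-module that is dualizable in $\cS$ is dualizable over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because base change preserves dualizable modules.

For (2), view $A$ as an algebra over $R=A\otimes A=A^{\otimes S^0}$. Its tensor with $S^{i-1}$, formed in $R$-algebras, is $A^{\otimes(S^0*S^{i-1})}=A^{\otimes S^i}$. Hence $A$ is $(n-1)$-finite in $\Mod_R(\cS)$. Its base change along $\ep\otimes\ep$ is $\Sigma_\ep A$.

For (3), call a right adjoint \emph{good} if it is $\cS$-linear and preserves colimits. An $A$-module $M$ is dualizable exactly when $-\otimes M\colon\cS\to\Mod_A$ has a good right adjoint. This functor is the composite
\[
\cS\xrightarrow{\ -\otimes A\ }\Mod_{A\otimes A}\simeq\Mod_A\otimes_{\cS}\Mod_A\xrightarrow{\ \mathrm{id}\otimes(-\otimes_AM)\ }\Mod_A .
\]
The first functor has a good right adjoint because $A$ is $1$-finite. If $M$ has a dual $M^\vee$ in $\cS$, then $-\otimes_AM\colon\Mod_A\to\cS$ has the good right adjoint $M^\vee\otimes-$. So the second functor has one too.
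\end{proof}

\section{Recollection: Lubin--Tate theory}\label{sec:LT}

From now on $p$ is odd, $h\geq1$, and $k$ is an uncountable algebraically closed field of characteristic $p$. We write $E=E(k)$ for the Lubin--Tate theory of height $h$, and $\mm$ for the maximal ideal of $E_0=\pi_0E$. We take $\cS$ to be the $K(h)$-local $E$-modules. All tensor products and colimits are formed in $\cS$, and ``algebra'' means commutative algebra in $\cS$.

\subsection{Morava $K$-theory}

Since $p$ is odd, $K=E/\mm$ has a homotopy associative and commutative product over $E$ \cite{StrProducts}. After choosing a periodicity generator, $K_*M=\pi_*(K\otimes_EM)$ is a symmetric monoidal homology theory on $\cS$ with values in super vector spaces over $k$. It detects equivalences.

A module $M$ is dualizable if and only if $K_*M$ is finite-dimensional, and then $\pi_*M$ is finitely generated over $\pi_*E$. If in addition $K_*M$ has no odd part, then $M$ is a finite sum of copies of $E$. See \cite[\S8]{HS} and \cite[\S10]{Mathew}. We call such a module \emph{even}.

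\subsection{Cochains on $\pi$-finite spaces}

A space is \emph{$\pi$-finite} if it has finitely many components and finitely many nonzero homotopy groups, all of them finite. The subcategory $\cP_h$ of the introduction is closed under finite limits.

\begin{theorem}[{\cite{RW}, \cite[\S5]{HL}; see also \cite{BCSY}}]\label{thm:HL}\leavevmode
\begin{enumerate}
\item If $X$ is $\pi$-finite, then $E^X$ is dualizable.
\item If $V=K(\ZZ/p,h+1)$, or $V=K(\ZZ/\ell,1)$ for a prime $\ell\neq p$, then $E^V\simeq E$.
\item If $X\in\cP_h$, then global sections form a symmetric monoidal equivalence $\Fun(X,\cS)\simeq\Mod_{E^X}(\cS)$.
\end{enumerate}
\end{theorem}

Part (1) gives the K\"unneth formula $E^X\otimes E^Y\simeq E^{X\times Y}$ for $\pi$-finite $X$.

\subsection{The Nullstellensatz}

\begin{theorem}[\cite{BSY}]\label{thm:BSY}\leavevmode
\begin{enumerate}
\item Let $k_0$ be algebraically closed. Every nonzero $K(h)$-local commutative $E(k_0)$-algebra has an $E(k_0)$-algebra map to $E(L)$ for some algebraically closed extension $L$ of $k_0$.
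\item Let $R$ be a $T(h)$-local commutative ring spectrum. The maps $R\to E(L)$, with $L$ algebraically closed, jointly detect nilpotence. In particular, a dualizable $T(h)$-local $R$-module is zero if all these base changes are zero.
\end{enumerate}
\end{theorem}

We use part (1) in the following form.

\begin{lemma}\label{lem:point}
Every nonzero dualizable algebra $A$ has an augmentation.
\end{lemma}

\begin{proof}
The formal group is defined over $\overline{\mathbb F}_p$, and $E(k)$ is the $\omega_1$-filtered colimit of the $E(k_0)$ over the countable algebraically closed subfields $k_0\subset k$. Dualizable modules are $\omega_1$-compact. By the monadic resolution, $A$ is therefore $\omega_1$-compact as an algebra. So $A$ is the base change of a nonzero $\omega_1$-compact algebra $A_0$ over some $E(k_0)$.

Choose a map $A_0\to E(L)$. By compactness it factors through $E(L_0)$ for a countable algebraically closed field $L_0\supset k_0$. Since $k$ is uncountable, $L_0$ embeds in $k$ over $k_0$. This gives $A_0\to E(k)$, and hence an augmentation of $A$.
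\end{proof}

\subsection{Power operations}

Write $\Sym$ for the free algebra functor of $\cS$. For an augmented ring with augmentation ideal $I$, write $Q=I/I^2$ for the indecomposables. We need power operations only in degree zero.

\begin{theorem}[\cite{StrSymmetric,RezkCongruence,RezkKoszul}; see also \cite{BR}]\label{thm:Rezk}\leavevmode
\begin{enumerate}
\item There is a monad $\TT$ on $E_0$-modules, whose algebras are commutative $E_0$-algebras with extra operations, and $\pi_0$ of an algebra in $\cS$ is naturally a $\TT$-algebra. If $V$ is the completion of a sum of copies of $E$, with $\pi_0V$ the completion of the free module $N$, then $\Sym(V)$ is again a completed sum of copies of $E$. In this case $\TT(N)$ is a polynomial $E_0$-algebra, and $\TT(N)\to\pi_0\Sym(V)$ is its completion.
\item There is a ring $\Delta\supset E_0$, free as a left $E_0$-module, that acts naturally on the indecomposables of augmented $\TT$-algebras. One has $Q\TT(N)=\Delta\otimes_{E_0}N$ for free $N$.
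\item There are $E_0$-bimodules $C_0,\dots,C_h$, finitely generated and free on the left, with the following property. Every $\Delta$-module $M$ that is free over $E_0$ has a natural resolution
\[
0\to\Delta\otimes C_h\otimes M\to\cdots\to\Delta\otimes C_0\otimes M\to M\to0,
\]
where the tensor products are over $E_0$.
\end{enumerate}
\end{theorem}

Part (3) is Rezk's theorem that $\Delta$ is Koszul with a Koszul resolution of length $h$.

\section{Full dualizability of cochain algebras}\label{sec:cochains}

We begin with the known half of the story, since it suggests how to prove the other half.

\begin{prop}\label{prop:cochains}
Let $X\in\cP_h$. Then $(E^X)^{\otimes V}\simeq E^{\Map(V,X)}$ for every finite complex $V$, and $\Sigma_xE^X\simeq E^{\Omega_xX}$ for every $x\in X$. The algebra $E^X$ is $n$-finite for all $n$.
\end{prop}

\begin{proof}
Let $f\colon Z\to Y$ be a map in $\cP_h$. Under Theorem \ref{thm:HL}(3), the $E^Y$-module $E^Z$ corresponds to the local system $f_*E$, whose stalks are the cochains on the fibers of $f$. These stalks are dualizable, so $E^Z$ is dualizable over $E^Y$. For a second map $Z'\to Y$ in $\cP_h$, the K\"unneth formula on stalks gives
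\[
E^Z\otimes_{E^Y}E^{Z'}\simeq E^{Z\times_YZ'} .
\]
Thus cochains send finite limits in $\cP_h$ to colimits of algebras, which proves both formulas. For $n$-finiteness, take $f$ to be the inclusion of constant maps $X\to\Map(S^{i-1},X)$.
\end{proof}

\begin{example}
The suspensions of $E^{K(\ZZ/p,h)}$ are
\[
E^{K(\ZZ/p,h-1)},\ \dots,\ E^{K(\ZZ/p,1)},\ E^{\ZZ/p},\ E,\ E,\ \dots
\]
The tower ends after $h+1$ steps, and it passes through a separable algebra just before it does.
\end{example}

\begin{example}
It is instructive to see how a bar construction can be finite at all. For $H=E^{B\ZZ/p}$ we have $K_*H=k[x]/(x^{p^h})$. The dual of the bar spectral sequence begins with the infinite-dimensional algebra
\[
\Ext_{K_*H}(k,k)=\Lambda[e]\otimes k[z],
\]
where $e$ is odd and $z$ is even. A differential $de=z^p$ cuts it down to dimension $p$, the rank of $\Sigma H=E^{\ZZ/p}$.

Now take $H=E^{S^1}$. Here $K_*H$ is exterior on an odd class, and the $\Ext$ algebra is polynomial on an even class. There is no room for differentials, so $\Sigma H$ is not dualizable.

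An even generator of $K_*H$ thus contributes a polynomial class together with an odd class that can truncate it. An odd generator contributes only the polynomial class. Lemma \ref{lem:even} turns this observation into a count.
\end{example}

\section{The general result}\label{sec:general}

For an algebra $A$, let $X_A=\Map_{\CAlg(\cS)}(A,E)$ be its space of augmentations. There is a natural evaluation map $A\to E^{X_A}$.

\begin{defn}
An algebra $A$ is \emph{of cochain type} if $X_A\in\cP_h$ and $A\to E^{X_A}$ is an equivalence.
\end{defn}

This class is closed under finite products, because $E_0$ has no nontrivial idempotents. It is closed under tensor products by the K\"unneth formula.

\begin{theorem}\label{thm:main}
For an algebra $A$ the following are equivalent:
\begin{enumerate}
\item $A$ is $(n+1)$-dualizable in $\Alg_n(\cS)$ for every $n$;
\item $A$ is $(n+1)$-dualizable in $\Alg_n(\cS)$ for some $n\geq h+4$;
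\item $A\simeq E^X$ for some $X\in\cP_h$.
\end{enumerate}
The functors $X\mapsto E^X$ and $A\mapsto X_A$ are inverse equivalences between $\cP_h^{\mathrm{op}}$ and the full subcategory of $\CAlg(\cS)$ on these algebras.
\end{theorem}

The theorem rests on two propositions. The first says that the tower of suspensions ends. We prove it in Section \ref{sec:towers}.

\begin{prop}\label{prop:truncation}
Let $A$ be an augmented algebra such that $\Sigma^jA$ is dualizable for $1\leq j\leq h+4$. Then $\Sigma^{h+3}A\simeq E$.
\end{prop}

The second lets us climb back along the tower. Call an algebra \emph{indecomposable} if it is nonzero and its $\pi_0$ has no nontrivial idempotents.

\begin{prop}\label{prop:descent}
Let $B$ be an indecomposable $1$-finite algebra with an augmentation $\ep$. If $\Sigma_\ep B$ is of cochain type, then so is $B$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
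Theorem \ref{thm:criterion} and Proposition \ref{prop:cochains} give $(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is clear. For $(2)\Rightarrow(3)$ we prove the following statement by induction on $m$:
\begin{itemize}
\item[$(*_m)$] If $B$ is $m$-finite and $\Sigma_\ep^mB\simeq E$ for every augmentation $\ep$, then $B$ is of cochain type.
\end{itemize}
For $m=0$, Lemma \ref{lem:point} shows that $B$ is $0$ or $E$.

Let $m\geq1$. Since $\pi_0B$ is finite over $E_0$, the algebra $B$ is a finite product of indecomposable algebras. Each factor is $m$-finite, and its suspensions are suspensions of $B$. So we may assume that $B$ is indecomposable. Choose an augmentation $\ep$ by Lemma \ref{lem:point}, and put $H=\Sigma_\ep B$. This algebra is $(m-1)$-finite by Lemma \ref{lem:formal}(2). As $H$ is a Hopf algebra, translation by any augmentation $\ep'$ is an automorphism of $H$ that carries the counit to $\ep'$. Hence
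\[
\Sigma^{m-1}_{\ep'}H\simeq\Sigma^m_\ep B\simeq E
\]
for every $\ep'$. By $(*_{m-1})$, the algebra $H$ is of cochain type. By Proposition \ref{prop:descent}, so is $B$. This proves $(*_m)$.

Now suppose that $A$ satisfies (2), so that it is $(h+4)$-finite. For every augmentation, Lemma \ref{lem:formal}(2) shows that $\Sigma^jA$ is dualizable for $j\leq h+4$. Proposition \ref{prop:truncation} gives $\Sigma^{h+3}A\simeq E$. So $A$ is of cochain type by $(*_{h+3})$, which implies (3).

It remains to show that $X\to X_{E^X}$ is an equivalence for $X\in\cP_h$. This is clear for finite sets. We use induction on the truncation level, and we may assume that $X$ is connected. Idempotents of $\pi_0E^X$ correspond to locally constant functions on $X$ with values in $\{0,1\}$, so $E^X$ is indecomposable. We have just seen that it is of cochain type, so $X_{E^X}$ is connected. By Proposition \ref{prop:cochains}, looping the map $X\to X_{E^X}$ gives the corresponding map for $\Omega X$, which is an equivalence by induction.
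\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:descent}]
We compare $B$ with its completion along $\ep$. Let $C^\bullet$ be the \v Cech nerve of $\ep$, so that
\[
C^q=E^{\otimes_B(q+1)}\simeq(\Sigma_\ep B)^{\otimes q},
\]
and put $\widehat B=\Tot C^\bullet$. Let $X\subset X_B$ be the component of $\ep$.

\emph{Step 1: $\widehat B\simeq E^X$.} Each $C^q$ is of cochain type. The simplicial space $X_{C^\bullet}$ is the \v Cech nerve of the point $\ep\in X_B$, so its realization is $X$. Taking cochains gives $\widehat B\simeq E^X$, compatibly with the evaluation map of $B$.

\emph{Step 2: $X\in\cP_h$.} We know that $\Omega X=X_{\Sigma_\ep B}$ lies in $\cP_h$. Thus $\pi_1X$ is finite, the groups $\pi_iX$ for $i\geq2$ are finite $p$-groups, and they vanish for $i>h+1$. If $V$ is a space with $E^V\simeq E$, then
\[
\Map(V,X_B)\simeq\Map_{\CAlg(\cS)}(B,E^V)\simeq X_B ,
\]
so every map $V\to X$ is null-homotopic. We apply this to the two spaces in Theorem \ref{thm:HL}(2).

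If $\pi_{h+1}X\neq0$, a subgroup of order $p$ gives a map $K(\ZZ/p,h+1)\to X$ that is nonzero on $\pi_{h+1}$. If a prime $\ell\neq p$ divides the order of $\pi_1X$, an element of order $\ell$ gives a map $K(\ZZ/\ell,1)\to K(\pi_1X,1)$. This map lifts to $X$, because the obstructions lie in the positive-degree cohomology of $\ZZ/\ell$ with coefficients in $p$-groups. Both cases are impossible, so $X\in\cP_h$.

\emph{Step 3: $B\simeq\widehat B$.} Write $E_\ep$ for $E$ regarded as a $B$-module through $\ep$. We use Bousfield localization in $\Mod_B(\cS)$ with respect to $E_\ep$. By Lemma \ref{lem:formal}(3), both $E_\ep$ and $\widehat B\simeq E^X$ are dualizable over $B$. In particular $E_\ep\otimes_B-$ commutes with totalizations. It also turns $B\to C^\bullet$ into a split augmented cosimplicial object. So $B\to\widehat B$ is an $E_\ep$-equivalence. The module $\widehat B$ is local, being a limit of $E_\ep$-modules.

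The tensor product of a local module with a dualizable one is local. Therefore $\widehat B\to\widehat B\otimes_B\widehat B$ is an $E_\ep$-equivalence between local modules, and hence an equivalence. So the fiber $F$ of $B\to\widehat B$ satisfies $F\otimes_B\widehat B=0$. The $B$-linear dual $\widehat B^\vee$ is a $\widehat B$-module, which gives
\[
\Hom_B(\widehat B,F)\simeq\widehat B^\vee\otimes_BF=0 .
\]
Thus $B\simeq F\oplus\widehat B$ as a $B$-module. Since $B$ is indecomposable and $\widehat B\neq0$, we get $F=0$.

\emph{Step 4: $X=X_B$.} By Step 3 the module $B$ is local, and hence so is every dualizable $B$-module. Let $\ep'$ be another augmentation. Then $E_{\ep'}$ is a nonzero dualizable $B$-module, so the algebra $E_\ep\otimes_BE_{\ep'}$ is nonzero and dualizable. By Lemma \ref{lem:point} it has an augmentation. Such an augmentation is a path from $\ep$ to $\ep'$ in $X_B$.
\end{proof}

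We now pass to an arbitrary base.

\begin{cor}\label{cor:base}
Let $R$ be a $T(h)$-local commutative ring spectrum, and let $\cS_R$ be the $\infty$-category of $T(h)$-local $R$-modules. Suppose that $A\in\CAlg(\cS_R)$ is $(n+1)$-dualizable in $\Alg_n(\cS_R)$ for some $n\geq h+4$. Then:
\begin{enumerate}
\item for every map $R\to E(L)$ with $L$ uncountable and algebraically closed, the base change of $A$ is $E(L)^X$ for some $X\in\cP_h$;
\item the collapse map $A^{\otimes S^{h+1}}\to A$ is an equivalence;
\item $A$ is $(m+1)$-dualizable in $\Alg_m(\cS_R)$ for every $m$.
\end{enumerate}
\end{cor}

\begin{proof}
For $E(L)$-modules, $T(h)$-local and $K(h)$-local mean the same thing. So (1) follows from Lemma \ref{lem:formal}(1) and Theorem \ref{thm:main}.

For (2) we use the formula
\begin{equation}\label{eq:spheres}
A^{\otimes S^{i+1}}\simeq A\otimes_{A^{\otimes S^i}}A .
\end{equation}
It shows that $A^{\otimes S^{h+1}}$ is dualizable over $A$, and hence over $R$. So the cofiber of the collapse map is a dualizable $R$-module. It vanishes after each base change in (1), by Proposition \ref{prop:cochains} and the equivalence $\Map(S^{h+1},X)\simeq X$. Enlarging the field $L$ does not affect the vanishing of a dualizable $E(L)$-module. Theorem \ref{thm:BSY}(2) therefore shows that the cofiber is zero.

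By (2) and \eqref{eq:spheres}, we have $A^{\otimes S^i}\simeq A$ for all $i\geq h+1$. So $A$ is $m$-finite for every $m$, which is (3).
\end{proof}

\section{Dualizability prevents long towers}\label{sec:towers}

It remains to prove Proposition \ref{prop:truncation}. In this section all algebras and maps are augmented, and $\Map$ denotes the pointed space of augmented algebra maps. We write $\overline R$ for the augmentation ideal of $R$.

The augmentation ideal of $\Omega R$ is $\Omega\overline R$, and all products in its homotopy vanish. Call a map $R\to R'$ a \emph{ghost} if it induces zero on $\pi_*\overline R\to\pi_*\overline{R'}$. If $f$ is a ghost, then so is $\Omega f$.

The proposition follows from two lemmas. One produces ghosts, and the other limits their composites.

\begin{lemma}\label{lem:even}
Let $H$ be a commutative Hopf algebra in $\cS$ such that $H$ and $\Sigma H$ are dualizable. Then $H$ is even, and $\pi_0H/\mm$ is a local complete intersection over $k$.
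\end{lemma}

\begin{lemma}\label{lem:ghost}
Let $H$ be an even algebra such that $\pi_0H/\mm$ is a local complete intersection. For every $R$ there is a natural filtration
\[
\pi_1\Map(H,R)=F^0\supset F^1\supset\cdots\supset F^{h+2}=0
\]
with the following properties.
\begin{enumerate}
\item If $\pi_1\overline R=0$, then $F^1=F^0$.
\item A ghost $R\to R'$ carries $F^s$ into $F^{s+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:truncation}]
Put $H_j=\Sigma^jA$. Lemma \ref{lem:even} shows that $H_1,\dots,H_{h+3}$ are even and that Lemma \ref{lem:ghost} applies to $H_1$. For $1\leq j\leq h+2$, the unit of the adjunction
\[
\eta_j\colon H_j\to\Omega H_{j+1}
\]
is a ghost. Indeed, the augmentation ideal of its source has even homotopy, while that of its target has odd homotopy.

For $0\leq i\leq h+1$, let
\[
x_i\in\pi_1\Map(H_1,\Omega^iH_{i+2})\cong\pi_0\Map(H_{i+2},H_{i+2})
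\]
be the class of the identity. Then $x_{i+1}$ is the image of $x_i$ under the ghost $\Omega^i\eta_{i+2}$. We have $x_0\in F^1$ because $H_2$ is even. By induction $x_i\in F^{i+1}$, and so $x_{h+1}=0$. This says that the identity of $H_{h+3}$ factors through the augmentation. Hence $H_{h+3}\simeq E$.
\end{proof}

\subsection{Finite bar constructions are even}

\begin{proof}[Proof of Lemma \ref{lem:even}]
The algebra $D=K_*H$ is a finite-dimensional supercommutative Hopf superalgebra over $k$. By \cite[Theorem 4.5]{Masuoka}, there is an isomorphism of augmented superalgebras
\[
D\cong D'\otimes\Lambda[y_1,\dots,y_s],
\]
where $D'$ is an ordinary commutative Hopf algebra and the $y_j$ are odd. Every local factor of $D'$ is isomorphic to
\[
k[x_1,\dots,x_r]/(x_1^{p^{a_1}},\dots,x_r^{p^{a_r}}),\qquad a_i\geq1,
\]
by \cite[\S14.4]{Waterhouse} and translation. It suffices to show that $s=0$, for then $H$ is even and $\pi_0H/\mm=D'$.

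\emph{The spectral sequence.} The algebra $\Sigma H$ is the realization of the simplicial bar construction on $H$. Its skeletal filtration gives a strongly convergent spectral sequence
\[
\Tor^D(k,k)\Longrightarrow K_*\Sigma H .
\]
By the Eilenberg--Zilber and K\"unneth theorems, the spectral sequence of a simplicial module is a symmetric monoidal functor from the second page on. The bar construction on $H$ is a simplicial Hopf algebra. So the pages are Hopf algebras, and the differentials are both derivations and coderivations.

Each filtration degree is finite-dimensional, so we may pass to the dual pages $U_m$, for $m\geq2$. The differential $d_m$ of $U_m$ raises filtration by $m$, reverses total parity, and preserves primitive elements. The limit page $U_\infty$ is finite-dimensional, because $\Sigma H$ is dualizable.

The product on $U_2=\Ext_D(k,k)$ is the Yoneda product, and its coproduct is dual to the shuffle product. Both depend only on the augmented algebra $D$. The standard computation for truncated polynomial and exterior algebras gives
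\[
U_2=\Lambda[e_1,\dots,e_r]\otimes k[z_1,\dots,z_r,w_1,\dots,w_s]
\]
with all generators primitive. The $e_i$ are odd and have filtration $1$. The $z_i$ and $w_j$ are even and have filtrations $2$ and $1$.

\emph{Primitive elements.} Let $P$ be the space of primitives of $k[z,w]$. It is a free module on the $z_i$ and $w_j$ over the twisted polynomial ring $k[\varphi]$, where $\varphi$ is the $p$th power map. The ring $k[z,w]$ is the restricted enveloping algebra of the abelian restricted Lie algebra $P$.

The Poincar\'e--Birkhoff--Witt theorem gives two facts. First, for a graded submodule $N\subset P$, the primitives of $k[z,w]/(N)$ are $P/N$. Second, homogeneous elements of $P$ that are independent over $k[\varphi]$ form a regular sequence, since $k[z,w]$ is free over the polynomial ring that they generate.

\emph{The pages.} We claim that every page has the form
\begin{equation}\label{eq:pages}
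U_m=\Lambda(W_m)\otimes k[z,w]/(N_m).
\end{equation}
Here $W_m$ is a subspace of the span of the $e_i$. The submodule $N_m\subset P$ has a $k[\varphi]$-basis $g_1,\dots,g_c$ of homogeneous elements of filtration at most $m$, and $c=r-\dim W_m$. This holds for $m=2$, with $N_2=0$.

Assume it for $m$. The odd primitives of $U_m$ are the elements of $W_m$, which have filtration $1$. So $d_m$ vanishes on the even primitives, and it is determined by a linear map from $W_m$ to the part of $P/N_m$ in filtration $m+1$. Let $W_{m+1}$ be the kernel of this map. Choose $f_1,\dots,f_b\in P$ of filtration $m+1$ that lift a basis of its image.

The elements $g_1,\dots,g_c,f_1,\dots,f_b$ are independent over $k[\varphi]$. To see this, consider a homogeneous relation
\[
\sum_i\alpha_i\varphi^a f_i+\sum_l\beta_l\varphi^{a_l}g_l=0
\]
with some $\alpha_i\neq0$. Each $g_l$ has smaller filtration than the $f_i$, so $a_l>a$ whenever $\beta_l\neq0$. As $k$ is perfect and $\varphi$ is injective on $P$, we may cancel $\varphi^a$. This puts a nontrivial linear combination of the $f_i$ in $N_m$, contrary to their choice.

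Hence the $f_i$ form a regular sequence in $k[z,w]/(N_m)$. The complex $(U_m,d_m)$ is the tensor product of $\Lambda(W_{m+1})$ with their Koszul complex. Its homology therefore has the form \eqref{eq:pages}, with $N_{m+1}$ generated by the $g_l$ and the $f_i$. This proves the claim.

\emph{The count.} Each nonzero differential lowers $\dim W_m$, so the pages stabilize. By \eqref{eq:pages}, the limit $U_\infty$ contains the quotient of a polynomial ring in $r+s$ variables by a regular sequence of length at most $r$. This quotient has Krull dimension at least $s$. Since $U_\infty$ is finite-dimensional, $s=0$.
\end{proof}

\subsection{Long composites of ghosts vanish}

\begin{proof}[Proof of Lemma \ref{lem:ghost}]
We resolve $H$ by free algebras and show that the resulting spectral sequence has a horizontal vanishing line.

\emph{The resolution.} The functor $R\mapsto\overline R$ is monadic over $\cS$. Let $P_\bullet\to H$ be the monadic resolution, so that
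\[
P_s=\Sym(V_s),\qquad V_0=\overline H,\qquad V_{s+1}=\overline{P_s}.
\]
Similarly, let $T_\bullet\to\pi_0H$ be the monadic resolution in augmented $\TT$-algebras. Thus $T_s=\TT(N_s)$, where $N_0=\pi_0\overline H$ and $N_{s+1}$ is the augmentation ideal of $T_s$. There is a natural simplicial map $T_\bullet\to\pi_0P_\bullet$. Since $H$ is even, Theorem \ref{thm:Rezk}(1) and induction show that $N_s$ is free, and that $V_s$ is the completed sum of copies of $E$ on a basis of $N_s$.

For $t\geq1$ we obtain
\begin{equation}\label{eq:E1}
\pi_t\Map(P_s,R)\cong\Hom_{E_0}(N_s,\pi_t\overline R)\cong\Hom_\Delta(QT_s,\pi_t\overline R).
\end{equation}
This identification respects the cosimplicial structure. Indeed, it sends a map $P_s\to\Omega^tR$ to the map that $T_s\to\pi_0\Omega^tR$ induces on indecomposables, and the indecomposables of $\pi_0\Omega^tR$ are $\pi_t\overline R$. The Bousfield--Kan spectral sequence of $\Map(H,R)\simeq\Tot\Map(P_\bullet,R)$ therefore has second page
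\[
\mathcal E_2^{s,t}=H^s\Hom_\Delta(QT_\bullet,\pi_t\overline R)\qquad(t\geq1).
\]

\emph{The vanishing line.} We claim that $H^s\Hom_\Delta(QT_\bullet,M)=0$ for every $\Delta$-module $M$ and all $s>h+1$.

The simplicial ring $T_\bullet$ resolves $\pi_0H$ by polynomial $E_0$-algebras. So $QT_\bullet$ is a complex of free $E_0$-modules that represents the cotangent complex of $\pi_0H$ over $E_0$ at the augmentation. Now $\pi_0H$ is finite and flat over $E_0$, and its special fiber is a local complete intersection. Hence $QT_\bullet$ is $E_0$-linearly homotopy equivalent to a complex of finite free modules in degrees $0$ and $1$.

Each $QT_b$ is a free $\Delta$-module. Applying Theorem \ref{thm:Rezk}(3) to all of them, we see that $\Hom_\Delta(QT_\bullet,M)$ is quasi-isomorphic to the total complex of the double complex
\[
\Hom_{E_0}(C_a\otimes_{E_0}QT_b,\,M),\qquad 0\leq a\leq h,\quad b\geq0 .
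\]
For fixed $a$, the cohomology in the $b$-direction vanishes unless $b\leq1$. This proves the claim.

\emph{The filtration.} Let $F^s$ be the kernel of
\[
\pi_1\Map(H,R)\to\pi_1\Tot_{s-1}\Map(P_\bullet,R),
\]
where $\Tot_{-1}$ is a point. The quotient $F^s/F^{s+1}$ embeds naturally in a subquotient of $\mathcal E_2^{s,s+1}$. By the vanishing line, the spectral sequence converges completely in positive degrees \cite[IX.5.4]{BK}, and $F^{h+2}=0$.

If $\pi_1\overline R=0$, then $\pi_1\Map(P_0,R)=0$ by \eqref{eq:E1}, which gives (1). A ghost induces zero on all the groups \eqref{eq:E1}, and therefore on every quotient $F^s/F^{s+1}$. This gives (2).
\end{proof}

\end{document}
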